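\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A short proof of Katsura's theorem on ideals]%
{A short proof of Katsura's theorem on ideals of $C^*$-algebras of singly generated dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L55, 37B99}

\begin{abstract}
Katsura showed that the ideals of the $C^*$-algebra of a singly generated
dynamical system $(X,\sigma)$ are classified by the admissible subsets of
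$X\times\T$. We give a short proof, valid for every locally compact Hausdorff
space $X$, which uses only the defining relations and textbook facts on
$C^*$-algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The $C^*$-algebras of singly generated dynamical systems (SGDSs) form one of the
few large classes of $C^*$-algebras whose ideals are completely known. In this
paper, we show that their ideals can be determined by a short and elementary
argument.

These algebras are introduced by Renault in \cite{R}. In \cite[Theorem~7.8]{K2},
Katsura classifies their ideals by the admissible subsets of $X\times\T$, with no
countability assumption on the space $X$. His proof quotes two uniqueness theorems
from \cite{K1}, and goes through the lists of all gauge-invariant ideals and all
prime ideals. In \cite{BCS}, Brix, Carlsen and Sims build on \cite{SW} to treat
a class of commuting, everywhere defined local homeomorphisms of second countable
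spaces. In \cite{CN2}, Christensen and Neshveyev describe the topology on the
primitive ideals of an \'etale groupoid $C^*$-algebra which are induced from
characters of amenable isotropy groups, and deduce Katsura's theorem for second
countable $X$. This deduction is quick, but it also needs the fact that every
primitive ideal is induced, which is the Effros--Hahn theorem of \cite{IW}.
For arbitrary $X$ we know of no earlier proof other than Katsura's.

Our aim is to prove the full theorem (Theorem~\ref{MainThm}) without quoting any
of these results. We need no groupoids, no disintegration of representations, no
Baire category argument and no list of prime ideals. The proof is shorter for
three reasons. First, admissibility follows from one formula for diagonal matrix
coefficients (Lemma~\ref{Lem:local}). This replaces the covering representations
and the approximate embeddings of orbits in \cite[Section~6]{K2}. Second, we prove
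admissibility \emph{before} showing that an ideal is determined by its subset, and
use the former to get the latter: an irreducible representation whose kernel is
not reached by averaging over $\T$ is forced to have an eigenvector for $C_0(X)$.
Third, to separate a point from an admissible set we only estimate the norm of a
sum of two terms. This replaces the functional calculus in a crossed product
in \cite[Section~7]{K2}.

Several ingredients come from earlier work. The setting and the computations of
Section~\ref{Sec:SGDS} are those of \cite{K2}. The bound on periods and the
separation of cycles in Proposition~\ref{Prop:IYI} are adapted from
\cite[Section~7 and Proposition~4.9]{K2}. Our matrix coefficients are the Fourier
transforms of the restrictions to isotropy groups studied in \cite{CN1}, and
Lemmas~\ref{Lem:zero}, \ref{Lem:eigen} and \ref{Lem:XI} have groupoid counterparts
there (see in particular \cite[Theorem~A]{CN1}); for the use of state extensions,
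see also \cite{AS}. Lemma~\ref{Lem:local} is a uniform version of the convergence
of states by which continuity of induction is proved in \cite{CN2}. Our test
element in Section~\ref{Sec:YIY}, which comes from a generator of an isotropy
group, is in the spirit of \cite{BCS,CN2}. Lemma~\ref{Lem:gauge} is a form of the
gauge-invariant uniqueness theorem (\cite{HR}, \cite[Theorem~4.5]{K1}), and its
proof follows the usual plan of filtering the fixed point algebra and averaging.

In Section~\ref{Sec:SGDS}, we recall SGDSs and their $C^*$-algebras. In
Section~\ref{Sec:rep}, we define the maps $I\mapsto Y_I$ and $Y\mapsto I_Y$
between ideals and subsets. In Section~\ref{Sec:adm}, we prove that $Y_I$ is
admissible (Proposition~\ref{Prop:adm}). In Section~\ref{Sec:IYI}, we prove
$I_{Y_I}=I$ (Proposition~\ref{Prop:IYI}). In Section~\ref{Sec:YIY}, we prove
$Y_{I_Y}=Y$ for admissible $Y$ (Proposition~\ref{Prop:YIY}), which gives the
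theorem.

Ideals are closed and two-sided. Beyond the most basic theory of $C^*$-algebras,
we use the following textbook facts (see \cite{B}). Every ideal is an intersection
of primitive ideals. A pure state of a $C^*$-subalgebra extends to a pure state.
The sum of a $C^*$-subalgebra and an ideal is closed. If $B$ is the closure of an
increasing union of $C^*$-subalgebras $B_n$, then every ideal $J$ of $B$ is the
closure of $\bigcup_n(J\cap B_n)$.

\section{SGDSs and their $C^*$-algebras}\label{Sec:SGDS}

We fix an SGDS $\Sigma=(X,\sigma)$. This consists of a locally compact Hausdorff
space $X$ and a local homeomorphism $\sigma\colon U\to X$ defined on an open set
$U\subset X$. For $n\in\N=\{0,1,\ldots\}$, let $U_n$ be the domain of $\sigma^n$,
which is open. An equation involving $\sigma^n(x)$ includes the condition
$x\in U_n$. Functions in $C_c(U_n)$ are extended to $X$ by zero. By a
\emph{section} we mean an open subset of $U$ on which $\sigma$ is injective. By a
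partition of unity, $C_c(U)$ is spanned by the spaces $C_c(V)$ for sections $V$.

\begin{definition}
The \emph{orbit} $\Orb(x)$ of $x\in X$ consists of all $y$ with
$\sigma^n(y)=\sigma^m(x)$ for some $n,m\in\N$. The point $x$ is \emph{periodic} if
$\sigma^{k+n}(x)=\sigma^k(x)$ for some $k\geq0$ and $n\geq1$. In this case $p(x)$
is the least such $n$ and $l(x)$ is the least such $k$. Otherwise $x$ is
\emph{aperiodic}, and $p(x)=l(x)=\infty$.
\end{definition}

For $n>m$ we have
\begin{equation}\label{eq:per}
\sigma^n(x)=\sigma^m(x)\iff l(x)\leq m\ \text{ and }\ p(x)\mid n-m.
\end{equation}
If $x$ is periodic, the points $y\in\Orb(x)$ with $l(y)=0$ form a single cycle of
$\sigma$, of length $p(x)$. We call it the \emph{cycle} of the orbit.

\begin{definition}[{\cite[Definition~1.4]{K2}}]
Let $A=C^*(\Sigma)$ be the universal $C^*$-algebra for a $*$-homomorphism
$t^0\colon C_0(X)\to A$ and a linear map $t^1\colon C_c(U)\to A$ subject to the
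relations
\begin{enumerate}
\item[(a)] $t^1(\xi)^*t^1(\eta)=t^0(\ip{\xi}{\eta})$, where
$\ip{\xi}{\eta}(x)=\sum_{\sigma(y)=x}\overline{\xi(y)}\eta(y)$,
\item[(b)] $t^1(\xi)t^1(\eta)^*=t^0(\xi\overline{\eta})$ whenever
$\xi,\eta\in C_c(V)$ for a section $V$.
\end{enumerate}
\end{definition}

For $f\in C_0(X)$ and $\xi\in C_c(U)$ we have
\begin{equation}\label{eq:mod}
t^1(\xi)t^0(f)=t^1(\xi(f\circ\sigma)),\qquad t^0(f)t^1(\xi)=t^1(f\xi).
\end{equation}
Indeed, let $d$ be the difference of the two sides. For the first equation, (a)
gives $t^1(\eta)^*d=0$ for all $\eta$, so $d^*d=0$. For the second we may assume
$\xi\in C_c(V)$ for a section $V$. Then (b) gives $d\,t^1(\eta)^*=0$ for all
$\eta\in C_c(V)$, so $dd^*=0$.

\begin{definition}
Put $E_0=t^0(C_0(X))$, and for $n\geq1$ let $E_n$ be the set of products
$t^1(\xi_1)\cdots t^1(\xi_n)$. The \emph{symbol} of such a product is
\[
\xi_1\,(\xi_2\circ\sigma)\cdots(\xi_n\circ\sigma^{n-1})\in C_c(U_n),
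\]
and the symbol of $t^0(f)$ is $f$.
\end{definition}

Every $\xi\in C_c(U_n)$ is the symbol of an element of $E_n$: for $n\geq1$, take
$\xi_1=\xi$ and take $\xi_{k+1}$ equal to $1$ on $\sigma^k(\supp\xi)$ for
$1\leq k<n$. By (a) and \eqref{eq:mod} we have
\begin{equation}\label{eq:E}
E_nE_m\subset E_{n+m},\qquad E_n^*E_{n+m}\subset E_m.
\end{equation}
So the sets $E_nE_m^*$ span a $*$-subalgebra. It contains the generators, and hence
is dense in $A$.

\section{Representations of $C^*(\Sigma)$, $Y_I$ and $I_Y$}\label{Sec:rep}

For $(x,\gamma)\in X\times\T$, let $\pi_{(x,\gamma)}$ be the representation of $A$
on $\ell^2(\Orb(x))$ such that, for $s\in E_n$ with symbol $\xi$,
\begin{equation}\label{eq:pi}
\pi_{(x,\gamma)}(s)\delta_y=\gamma^n\!\!\sum_{\sigma^n(w)=y}\!\!\xi(w)\delta_w,
\qquad
\pi_{(x,\gamma)}(s)^*\delta_y=\gamma^{-n}\overline{\xi(y)}\delta_{\sigma^n(y)}.
\end{equation}
The last expression is $0$ for $y\notin U_n$. These are the representations of
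\cite[Section~2]{K2}. To see that they exist, note that the formulas for $n=0,1$
define bounded operators (for $n=1$, consider first $\xi$ supported in a section)
which satisfy (a) and (b). The formulas for $n\geq2$ follow by composition.

The representation $\pi_{(x,\gamma)}$ depends on $x$ only through its orbit. Since
$\pi_{(x,\gamma)}(t^0(f))\delta_x=f(x)\delta_x$, the map $t^0$ is injective, and we
write $f$ for $t^0(f)$ from now on.

\begin{definition}
Put $P_{(x,\gamma)}=\ker\pi_{(x,\gamma)}$. For an ideal $I$ of $A$ and a subset $Y$
of $X\times\T$, put
\[
Y_I=\{(x,\gamma)\mid I\subset P_{(x,\gamma)}\},\qquad
I_Y=\bigcap_{(x,\gamma)\in Y}P_{(x,\gamma)},
\]
and $Y_x=\{\gamma\in\T\mid(x,\gamma)\in Y\}$. Let $G_x\subset\T$ be the group of
$p(x)$-th roots of unity if $x$ is periodic, and let $G_x=\T$ otherwise.
\end{definition}

\begin{definition}[{\cite[Definition~5.7]{K2}}]\label{Def:adm}
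A set $Y\subset X\times\T$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(i)] $Y$ is closed.
\item[(ii)] $Y_x=Y_{\sigma(x)}$ for $x\in U$.
\item[(iii)] If $Y_{x_0}\neq\emptyset,\T$, then $x_0$ is periodic,
$G_{x_0}Y_{x_0}=Y_{x_0}$, and $x_0$ has a neighborhood $V$ such that
$Y_x=\emptyset$ whenever $x\in V$ and $l(x)\neq l(x_0)$.
\end{enumerate}
\end{definition}

\begin{definition}
For $a\in A$, put
$\hat a(x,\gamma)=\ip{\delta_x}{\pi_{(x,\gamma)}(a)\delta_x}$, where the inner
product is linear in the second variable.
\end{definition}

We have $|\hat a|\leq\|a\|$. If $s\in E_n$ and $r\in E_m$ have symbols $\xi$ and
$\eta$, then \eqref{eq:pi} gives
\begin{equation}\label{eq:hat}
\widehat{sr^*}(x,\gamma)=
\begin{cases}
\gamma^{n-m}\xi(x)\overline{\eta(x)}&\text{if $\sigma^n(x)=\sigma^m(x)$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
By density and \eqref{eq:per}, the function $\hat a(x,\cdot)$ on $\T$ is continuous
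and $G_x$-invariant for all $a\in A$ and $x\in X$.

\begin{lemma}\label{Lem:zero}
For an ideal $I$, we have $(x,\gamma)\in Y_I$ if and only if $\hat a(x,\gamma)=0$
for all positive $a\in I$.
\end{lemma}

\begin{proof}
The second condition says that $\pi_{(x,\gamma)}(I)\delta_x=0$. As $I$ is an ideal,
it is enough to see that $\delta_x$ is cyclic. Let $\sigma^n(y)=\sigma^m(x)$. Take
$s\in E_n$ and $r\in E_m$ with symbols $\xi$ and $\eta$ such that
$\xi(y)=\eta(x)=1$ and $\sigma^n$ is injective on $\supp\xi$. Then
$\pi_{(x,\gamma)}(sr^*)\delta_x=\gamma^{n-m}\delta_y$.
\end{proof}

\section{Admissibility of $Y_I$}\label{Sec:adm}

The function $\hat a$ need not be continuous in $x$. However, its values near $x_0$
are close to averages of its values at $x_0$. Closed subgroups of $\T$ carry their
Haar probability measures, and lengths of arcs are normalized so that $\T$ has
length $1$.

\begin{lemma}\label{Lem:local}
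Fix $x_0\in X$. Put $G'_x=G_x$ if $l(x)=l(x_0)$, and $G'_x=\T$ otherwise. Then for
every $a\in A$,
\[
\lim_{x\to x_0}\ \sup_{\gamma\in\T}\
\Big|\hat a(x,\gamma)-\int_{G'_x}\hat a(x_0,\gamma z)\,dz\Big|=0.
\]
\end{lemma}

\begin{proof}
Both terms are linear in $a$ and bounded by $\|a\|$, so we may assume $a=sr^*$ as
in \eqref{eq:hat}. Taking adjoints, we may assume $d:=n-m\geq0$. If $d=0$, the
assertion is the continuity of $\xi\overline\eta$. Let $d>0$, and put
$F=\{x\mid\sigma^n(x)=\sigma^m(x)\}$, which is closed in $U_n$. If $x_0\notin F$,
then both terms vanish for $x$ outside the compact set $F\cap\supp\xi$, and so for
$x$ near $x_0$.

Let $x_0\in F$. For $0\leq k\leq m$, the set $\{x\in F\mid l(x)\leq k\}$ is the set
where the two continuous maps $\sigma^{k+d},\sigma^k\colon F\to U_{m-k}$ agree. It
is closed in $F$. It is also open in $F$, because the two maps have the same
composition with the locally injective map $\sigma^{m-k}$. So $l$ is locally
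constant on $F$. Together with \eqref{eq:per}, this shows that for $x$ near $x_0$,
\[
x\in F\iff l(x)=l(x_0)\text{ and }p(x)\mid d
\iff z^d=1\text{ for all }z\in G'_x.
\]
For such $x$ we get $\int_{G'_x}z^d\,dz=1_F(x)$. Hence the two terms are
$\gamma^d1_F(x)(\xi\overline\eta)(x)$ and $\gamma^d1_F(x)(\xi\overline\eta)(x_0)$,
and we again conclude by the continuity of $\xi\overline\eta$.
\end{proof}

\begin{proposition}\label{Prop:adm}
Let $I$ be an ideal of $A$. Then $Y_I$ is admissible.
\end{proposition}

\begin{proof}
Put $Y=Y_I$. Condition (ii) holds since
$\pi_{(x,\gamma)}=\pi_{(\sigma(x),\gamma)}$. By Lemma~\ref{Lem:zero}, each $Y_x$ is
$G_x$-invariant. This gives the first two assertions in (iii).

Let $(x_0,\gamma_0)\notin Y$. By Lemma~\ref{Lem:zero}, there are a positive
$a\in I$ and an open arc $Z\ni\gamma_0$ such that $\hat a(x_0,\cdot)\geq1$ on $Z$.
Let $\theta$ be the length of $Z$. If $G$ is a closed subgroup of $\T$ and
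$\gamma G$ meets $Z$, then
\[
\int_G\hat a(x_0,\gamma z)\,dz\geq\theta/2.
\]
For $G=\T$ this is clear, since $\hat a\geq0$. If $G$ has order $n$ and $k\geq1$
points of $\gamma G$ lie in $Z$, then the integral is at least $k/n$. These points
cut $Z$ into $k+1$ arcs of length at most $1/n$, so $\theta\leq(k+1)/n\leq2k/n$.

By Lemma~\ref{Lem:local}, $x_0$ therefore has a neighborhood $V$ such that
$\hat a(x,\gamma)>0$, and hence $(x,\gamma)\notin Y$, whenever $x\in V$ and
$\gamma G'_x$ meets $Z$. In particular $V\times Z$ is disjoint from $Y$, which
proves (i). If $x\in V$ and $l(x)\neq l(x_0)$, then $G'_x=\T$, and so
$Y_x=\emptyset$. This proves the rest of (iii).
\end{proof}

\section{The equality $I_{Y_I}=I$}\label{Sec:IYI}

\begin{definition}
For an ideal $I$ of $A$, let $X_I\subset X$ be the closed set with
$I\cap C_0(X)=C_0(X\setminus X_I)$.
\end{definition}

\begin{lemma}\label{Lem:gauge}
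Every ideal $I$ of $A$ contains $I_{X_I\times\T}$.
\end{lemma}

\begin{proof}
Put $J=I_{X_I\times\T}$. Let $D_n$ be the closed span of the sets $E_kE_k^*$ for
$1\leq k\leq n$, with $D_0=0$. By \eqref{eq:E}, $B_n=C_0(X)+D_n$ is a
$C^*$-subalgebra having $D_n$ as an ideal. By (b) we have $C_0(U)\subset D_1$.

We show $J\cap B_n\subset I$ by induction. A function in $J\cap B_0$ vanishes on
$X_I$, so it is in $I$. Let $n\geq1$ and $b\in J\cap B_n$. For $\xi\in C_c(U)$,
\eqref{eq:E} gives
\[
t^1(\xi)^*b^*b\,t^1(\xi)\in J\cap B_{n-1}\subset I.
\]
So $b\,t^1(\xi)\in I$ for all $\xi$, and thus $bD_n\subset I$. Write $b^*=f+d$ with
$f\in C_0(X)$ and $d\in D_n$. For $x\in X_I\setminus U$ we have $\hat d(x,1)=0$ by
\eqref{eq:hat}, so $f(x)=\widehat{b^*}(x,1)=0$. Hence
$f\in C_0(U)+C_0(X\setminus X_I)$, and $b^*\in D_n+I$. It follows that $bb^*\in I$,
and so $b\in I$.

Consequently $J\cap B\subset I$, where $B$ is the closure of $\bigcup_nB_n$. By
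universality, there is a continuous action $\beta$ of $\T$ on $A$ such that
$\beta_z$ multiplies $E_nE_m^*$ by $z^{n-m}$. It preserves $J$, because
$\pi_{(x,\gamma)}\circ\beta_z=\pi_{(x,\gamma z)}$. So for positive $a\in J$,
\[
\int_\T\beta_z(a)\,dz\in J\cap B\subset I.
\]
The continuous positive function $z\mapsto\beta_z(a)+I\in A/I$ thus has integral
$0$, and so it vanishes identically. Taking $z=1$, we get $a\in I$.
\end{proof}

\begin{lemma}\label{Lem:eigen}
Let $\rho$ be an irreducible representation of $A$ on $H$, and put
\[
H_x=\{v\in H\mid\rho(f)v=f(x)v\text{ for all }f\in C_0(X)\}.
\]
If $H_{x_0}\neq0$, then $\rho$ is unitarily equivalent to $\pi_{(x_0,\gamma)}$ for
some $\gamma\in\T$.
\end{lemma}

\begin{proof}
Put $T=\rho\circ t^1$. For $y\in U$, choose $\xi_y\in C_c(U)$ supported in a section
with $\xi_y(y)=1$, and put $S_y=T(\xi_y)$. Let $v\in H_x$. By (a), $T(\xi)v=0$ if
$\xi$ vanishes on $\sigma^{-1}(x)$. By (b) and a partition of unity, $T(\xi)^*v=0$
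if $\xi(x)=0$. By linearity, we get for all $\xi\in C_c(U)$
\begin{equation}\label{eq:S}
T(\xi)v=\sum_{\sigma(y)=x}\xi(y)S_yv,\qquad
T(\xi)^*v=\overline{\xi(x)}S_x^*v,
\end{equation}
where the sum is finite and the last expression is $0$ for $x\notin U$. By
\eqref{eq:mod} and \eqref{eq:S}, we have $S_yH_{\sigma(y)}\subset H_y$ and
$S_y^*H_y\subset H_{\sigma(y)}$. By (a) and (b), these two maps are mutually
inverse. We now regard $S_y$ as a unitary $H_{\sigma(y)}\to H_y$. The spaces $H_y$
for $y\in\Orb(x_0)$ are therefore non-zero, and they are mutually orthogonal. Their
direct sum is invariant by \eqref{eq:S}, and hence equals $H$.

It suffices to find $\gamma\in\T$ and unit vectors $v_y\in H_y$ for
$y\in\Orb(x_0)$ such that
\begin{equation}\label{eq:v}
S_yv_{\sigma(y)}=\gamma v_y\qquad(y\in\Orb(x_0)\cap U).
\end{equation}
For then, by \eqref{eq:S}, the isometry $\delta_y\mapsto v_y$ intertwines
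$\pi_{(x_0,\gamma)}$ with $\rho$, and it is onto by irreducibility. Consider the
connected graph on $\Orb(x_0)$ with an edge joining $y$ to $\sigma(y)$ for each
$y\in\Orb(x_0)\cap U$. If $x_0$ is aperiodic, this graph is a tree. We take
$\gamma=1$ and any unit vector $v_{x_0}\in H_{x_0}$, and define the other $v_y$
along the tree by \eqref{eq:v}.

If $x_0$ is periodic, we may assume $l(x_0)=0$. Put $q=p(x_0)$, and consider the
unitary
\[
u_{x_0}=S_{x_0}S_{\sigma(x_0)}\cdots S_{\sigma^{q-1}(x_0)}
\]
on $H_{x_0}$. Removing the edge from $x_0$ to $\sigma(x_0)$ leaves a tree. Along
this tree, define unitaries $u_y$ on $H_y$ by $u_y=S_yu_{\sigma(y)}S_y^*$ for
$y\neq x_0$. This equation also holds for $y=x_0$, where its right side is
$u_{x_0}u_{x_0}u_{x_0}^*$. So the unitary $\bigoplus_yu_y$ commutes with $\rho(A)$
by \eqref{eq:S}. Hence it is a scalar, which we write as $\gamma^q$. Take a unit
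vector $v_{x_0}\in H_{x_0}$ and define $v_y$ for $y\neq x_0$ by \eqref{eq:v}. Since
$u_{x_0}=\gamma^q$, equation \eqref{eq:v} holds for $y=x_0$ as well.
\end{proof}

\begin{lemma}\label{Lem:XI}
For an ideal $I$ of $A$, we have $X_I=\{x\mid(Y_I)_x\neq\emptyset\}$. In
particular, $X_I$ is a union of orbits.
\end{lemma}

\begin{proof}
If $(x,\gamma)\in Y_I$, then $f(x)=\hat f(x,\gamma)=0$ for all $f\in I\cap C_0(X)$,
so $x\in X_I$. Conversely, let $x\in X_I$. Evaluation at $x$ is a pure state of
$C_0(X_I)\subset A/I$. Extend it to a pure state of $A/I$, and let $\rho$ be the
resulting irreducible representation of $A$, with cyclic unit vector $v$. Expanding
the square gives $\|\rho(f)v-f(x)v\|^2=0$ for all $f\in C_0(X)$. By
Lemma~\ref{Lem:eigen}, $I\subset\ker\rho=P_{(x,\gamma)}$ for some $\gamma$.
\end{proof}

\begin{proposition}\label{Prop:IYI}
Every ideal $I$ of $A$ satisfies $I_{Y_I}=I$.
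\end{proposition}

\begin{proof}
Only $I_{Y_I}\subset I$ needs proof. The ideal $I$ is the intersection of the
primitive ideals $P\supset I$, and for these $I_{Y_I}\subset I_{Y_P}$. So we may
assume $I=\ker\rho$ with $\rho$ irreducible. Put $Y=Y_I$. If $Y=X_I\times\T$, then
Lemma~\ref{Lem:gauge} finishes the proof.

Otherwise, by Lemma~\ref{Lem:XI}, there is $x_0\in X_I$ with
$Y_{x_0}\neq\emptyset,\T$. We show that such a point can be chosen isolated in
$X_I$. The set $Y$ is admissible by Proposition~\ref{Prop:adm}. So $x_0$ is
periodic, and by (ii) we may assume $l(x_0)=0$. By (i) and (iii), there are an open
set $V\ni x_0$ and an open arc $Z$ of length $\theta>0$ such that $V\times Z$ is
disjoint from $Y$ and $l=0$ on $V\cap X_I$. For $x\in V\cap X_I$, the set $Y_x$
contains a coset of $G_x$, and this coset misses $Z$. Hence $p(x)\leq1/\theta$.
Thus if two points of $V\cap X_I$ are in the same orbit, each is the image of the
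other under $\sigma^k$ for some $k<1/\theta$.

Suppose that $y\in V\cap X_I$ is not on the cycle of $x_0$. Choose open
neighborhoods $V_0\subset V$ of $x_0$ and $V_1\subset V$ of $y$ such that, for
$0\leq k<1/\theta$, the map $\sigma^k$ is defined on $V_0$ and
$\sigma^k(V_0)\cap V_1=\emptyset$. Then no orbit in $X_I$ meets both $V_0$ and
$V_1$. Take $f_i\in C_c(V_i)$ with $f_0(x_0)=f_1(y)=1$. Each $\pi_{(x,\gamma)}$ with
$x\in X_I$ annihilates $f_0$ or $f_1$, so $f_0Af_1\subset I$ by
Lemma~\ref{Lem:gauge}. This is impossible, since $\rho$ is irreducible and
$\rho(f_0),\rho(f_1)\neq0$. Hence $V\cap X_I$ is finite, and $x_0$ is isolated in
$X_I$.

Take $f\in C_0(X)$ with $f(x_0)=1$ and $f=0$ on $X_I\setminus\{x_0\}$. Then
$\rho(f)\neq0$, and $\rho(g)\rho(f)=g(x_0)\rho(f)$ for all $g\in C_0(X)$. By
Lemma~\ref{Lem:eigen}, $I=P_{(x_0,\gamma)}$ for some $\gamma$. So
$(x_0,\gamma)\in Y$, and $I_Y\subset I$.
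\end{proof}

\section{The equality $Y_{I_Y}=Y$}\label{Sec:YIY}

\begin{proposition}\label{Prop:YIY}
Every admissible set $Y\subset X\times\T$ satisfies $Y_{I_Y}=Y$.
\end{proposition}

\begin{proof}
The inclusion $Y\subset Y_{I_Y}$ is clear. Let $(x_0,\gamma_0)\notin Y$. We find
$a\in A$ with
\begin{equation}\label{eq:gap}
\|\pi_{(x_0,\gamma_0)}(a)\|>\sup_{(x,\gamma)\in Y}\|\pi_{(x,\gamma)}(a)\|,
\end{equation}
where $\sup\emptyset=0$. The right side is the norm of $a$ in $A/I_Y$. So
\eqref{eq:gap} shows that $\pi_{(x_0,\gamma_0)}$ does not factor through $A/I_Y$,
that is, $(x_0,\gamma_0)\notin Y_{I_Y}$. We use below that the projection
$X\times\T\to X$ is a closed map.

If $Y_{x_0}=\emptyset$, then by (i) there is an open set $V\ni x_0$ with
$Y_x=\emptyset$ for all $x\in V$. Take $a\in C_c(V)$ with $a(x_0)=1$. By (ii),
$\pi_{(x,\gamma)}(a)=0$ for all $(x,\gamma)\in Y$, and \eqref{eq:gap} holds.

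Let $Y_{x_0}\neq\emptyset$. Then $x_0$ is periodic by (iii), and by (ii) we may
assume $l(x_0)=0$. Put $q=p(x_0)$ and
\[
h(\lambda)=|1+(\gamma_0/\lambda)^q|\qquad(\lambda\in\T).
\]
The function $h$ attains its maximum $2$ exactly on $\gamma_0G_{x_0}$, which is
disjoint from the compact set $Y_{x_0}$ by (iii). So $h<c$ on $Y_{x_0}$ for some
$c<2$. The projection of $\{(x,\lambda)\in Y\mid h(\lambda)\geq c\}$ to $X$ is
closed and does not contain $x_0$. Using (iii) again, we get an open set $V$ with
$x_0\in V\subset U_q$ such that
\begin{equation}\label{eq:V}
l(x)=0\ \text{ and }\ h(\lambda)<c
\qquad\text{for all }(x,\lambda)\in Y\text{ with }x\in V.
\end{equation}
Take $f\in C_c(V)$ with $0\leq f\leq1$ and $f(x_0)=1$, take $s\in E_q$ with symbol
$f$, and put $a=f+\gamma_0^qs^*$. By \eqref{eq:pi},
\[
\pi_{(x,\gamma)}(a)\delta_y
=f(y)\big(\delta_y+(\gamma_0/\gamma)^q\delta_{\sigma^q(y)}\big).
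\]
In particular $\pi_{(x_0,\gamma_0)}(a)\delta_{x_0}=2\delta_{x_0}$.

Now let $(x,\gamma)\in Y$. If $\Orb(x)$ does not meet $V$, then
$\pi_{(x,\gamma)}(a)=0$. Otherwise we may assume $x\in V$ by (ii). By (ii) and
\eqref{eq:V}, $\Orb(x)\cap V$ lies in the cycle $C$ of $\Orb(x)$. So
$\pi_{(x,\gamma)}(f)$ is a contraction with range in $\ell^2(C)$, and
\[
\pi_{(x,\gamma)}(a)=\big(1+(\gamma_0/\gamma)^qR^q\big)\pi_{(x,\gamma)}(f),
\]
where $R$ is the unitary $\delta_y\mapsto\delta_{\sigma(y)}$ on $\ell^2(C)$. The
spectrum of $R$ is $G_x$. By \eqref{eq:V} we have $\gamma_0\notin Y_x$, so (iii)
gives $\gamma G_x\subset Y_x$. Therefore
\[
\|\pi_{(x,\gamma)}(a)\|\leq\max_{z\in G_x}h(\gamma\overline z)<c.
\]
Since $c<2$, this proves \eqref{eq:gap}.
\end{proof}

\begin{theorem}[{Katsura \cite[Theorem~7.8]{K2}}]\label{MainThm}
Let $\Sigma=(X,\sigma)$ be any SGDS. Then $I\mapsto Y_I$ is a bijection from the
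ideals of $C^*(\Sigma)$ onto the admissible subsets of $X\times\T$, and its inverse
is $Y\mapsto I_Y$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{Prop:adm}, \ref{Prop:IYI} and \ref{Prop:YIY}.
\end{proof}

\begin{thebibliography}{BCS}

\bibitem[AS]{AS}
Archbold, R. J.; Spielberg, J. S. {\it Topologically free actions and ideals in
discrete $C^*$-dynamical systems.} Proc. Edinburgh Math. Soc. (2) {\bf 37} (1994),
119--124.

\bibitem[B]{B}
Blackadar, B. {\it Operator algebras. Theory of $C^*$-algebras and von Neumann
algebras.} Encyclopaedia of Mathematical Sciences, {\bf 122}. Springer-Verlag,
Berlin, 2006.

\bibitem[BCS]{BCS}
Brix, K. A.; Carlsen, T. M.; Sims, A. {\it Ideal structure of $C^*$-algebras of
commuting local homeomorphisms.} arXiv:2303.02313.

\bibitem[CN1]{CN1}
Christensen, J.; Neshveyev, S. {\it Isotropy fibers of ideals in groupoid
$C^*$-algebras.} arXiv:2308.10768.

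\bibitem[CN2]{CN2}
Christensen, J.; Neshveyev, S. {\it The primitive spectrum of $C^*$-algebras of
\'etale groupoids with abelian isotropy.} arXiv:2405.02025.

\bibitem[HR]{HR}
an Huef, A.; Raeburn, I. {\it The ideal structure of Cuntz--Krieger algebras.}
Ergodic Theory Dynam. Systems {\bf 17} (1997), 611--624.

\bibitem[IW]{IW}
Ionescu, M.; Williams, D. P. {\it The generalized Effros--Hahn conjecture for
groupoids.} Indiana Univ. Math. J. {\bf 58} (2009), 2489--2508.

\bibitem[K1]{K1}
Katsura, T. {\it A class of $C^*$-algebras generalizing both graph algebras and
homeomorphism $C^*$-algebras I, fundamental results.} Trans. Amer. Math. Soc.
{\bf 356} (2004), 4287--4322.

\bibitem[K2]{K2}
Katsura, T. {\it Ideal structure of $C^*$-algebras of singly generated dynamical
systems.} arXiv:2107.10422.

\bibitem[R]{R}
Renault, J. {\it Cuntz-like algebras.} Operator theoretical methods, 371--386,
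Theta Found., Bucharest, 2000.

\bibitem[SW]{SW}
Sims, A.; Williams, D. P. {\it The primitive ideals of some \'etale groupoid
$C^*$-algebras.} Algebr. Represent. Theory {\bf 19} (2016), 255--276.

\end{thebibliography}
\end{document}
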